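\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dotcup}{\mathbin{\dot\cup}}
\newcommand{\dotsub}{\mathbin{\dot\setminus}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\da}{\mathord{\bullet}}
\newcommand{\var}{\operatorname{var}}

\title{Safe $\cH$-Queries Have Polynomial-Size d-DNNFs,\\ and Safe Peelable Queries Have Polynomial-Size d-Ds}
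\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Non-Cancelling Intersections (NCI) conjecture was meant to show that the cancellations which make a query tractable on probabilistic databases can be reproduced by deterministic decomposable circuits (d-Ds). The conjecture is false. We give a compilation method that does not need it. First, every safe monotone $\cH$-query compiles in polynomial time to a d-DNNF. These queries were the standard candidates for a lower bound, and the known construction for them uses negation gates. Second, for every \emph{peelable} query, either the lineage compiles in polynomial time to a d-D or probability evaluation is \#P-hard. This class contains queries built from the counterexamples to the NCI conjecture. Finally, negation cannot be saved in general: for every $t$, d-Ds with $t+1$ negation gates are exponentially more succinct than d-Ds with $t$.
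\end{abstract}

\section{Introduction}\label{sec:intro}

There are two standard ways of computing the probability of a query on a database with independent random facts. The extensional one works on the query and uses independence and inclusion--exclusion. By the dichotomy of Dalvi and Suciu~\cite{DS}, it evaluates the \emph{safe} unions of conjunctive queries in polynomial time, and all others are \#P-hard. A safe query may have \#P-hard terms in its inclusion--exclusion formula, provided that they cancel. The intensional approach instead compiles the lineage of the query into a Boolean circuit in which conjunctions are independent and disjunctions are disjoint. Such a circuit is a \emph{d-D}, and it is a \emph{d-DNNF} if negation is applied only to variables. Can these circuits reproduce the cancellations?

The expected answer was no, and the proposed counterexamples were safe monotone \emph{$\cH$-queries}~\cite{DS,JS}. They do require exponential size in two subclasses of d-DNNF~\cite{BLRS,BS}. Monet and Olteanu~\cite{MO} obtained d-DNNFs for many of them from perfect matchings in the Boolean cube, but also found queries to which this construction does not apply. Monet~\cite{Monet} then compiled all of them to d-Ds. This left two questions: whether the negations in his circuits are necessary, and what happens when many hard terms cancel, since an $\cH$-query has only one.

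The NCI conjecture of Amarilli, Monet and Suciu~\cite{AMS} was aimed at the second question. It says that disjoint union and subset complement suffice to obtain a union of sets from the intersections with nonzero M\"obius value. Wilhelm refuted it, first for left-linear expressions~\cite{W1} and then in general~\cite{W2}; the latter paper also reports an independent refutation by Walz. The counterexamples close this route to an upper bound, but they prove no lower bound for circuits.

We answer the first question completely: every safe monotone $\cH$-query compiles to d-DNNF in polynomial time (Theorem~\ref{thm:ddnnf}). We answer the second for a class that we call \emph{peelable}. Its queries are Boolean combinations of two-atom conjunctive queries, indexed by the edges of a graph that can be dismantled by deleting vertices of degree at most two. The $\cH$-queries correspond to paths. Every peelable query either compiles to d-D in polynomial time or is \#P-hard (Theorem~\ref{thm:main}). In particular, there is a query whose non-cancelling intersections do not generate their union, whose cancelling intersections are all \#P-hard, and which nevertheless compiles (Corollary~\ref{cor:nci}). The question for arbitrary safe unions of conjunctive queries remains open.

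Both results use events that do not appear in the intersection lattice. Take two subqueries $a$ and $b$ and list their matches in the order of the database. This gives a word over $\{a,b\}$. To test whether the word contains the subsequence $abab\cdots$, it is enough to look for one letter at a time, and this avoids the hardness of evaluating both subqueries together. Such tests refine the four truth values of $(a,b)$ into an arbitrarily long cycle, all of whose edges are easy events. For $\cH$-queries we use the cycle as a time axis, along which a sequence of additions and subtractions becomes a single perfect matching. For peelable queries we use it as storage, so that overlapping terms of an inclusion--exclusion formula can be kept apart until they cancel.

Negation cannot be removed from arbitrary d-Ds. Closure of d-DNNF under negation was left open in~\cite{DM}. Vinall-Smeeth~\cite{VS} disproved it for structured circuits, and Van den Broeck~\cite{VdB} obtained a superpolynomial separation in general; see the account in~\cite{vBP}. In Section~\ref{sec:hierarchy} we extend this separation to every level: each additional negation gate can give an exponential saving (Theorem~\ref{thm:hierarchy}). That section does not depend on Sections~\ref{sec:tame}--\ref{sec:main}.

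\section{Preliminaries}\label{sec:prelim}

\paragraph{Circuits}
We identify a Boolean function with its set of satisfying assignments, and call either an \emph{event}. Circuits have literals and constants as inputs, binary gates $\wedge,\vee$ and unary gates $\neg$. The size is the number of gates. The number of \emph{negations} is the number of $\neg$-gates; negative literals are not counted. We write $\var(g)$ for the set of variables occurring at or below the gate $g$. A circuit is a \emph{d-D} if the inputs of each $\wedge$-gate have disjoint variable sets and the inputs of each $\vee$-gate are disjoint events. A \emph{d-DNNF} is a d-D without negations. Both classes are closed under substituting constants for variables. An ordered binary decision diagram (OBDD) translates into a d-DNNF of proportional size.

\paragraph{The dot-algebra}
For a family $\cB$ of subsets of a finite set, $\da(\cB)$ is the smallest family that contains $\emptyset$ and the members of $\cB$ and is closed under disjoint union $X\dotcup Y$ and under subset complement $X\dotsub Y$, which is defined for $Y\subseteq X$~\cite{AMS}. Both operations are available in a d-D, because $X\dotsub Y=\neg(\neg X\dotcup Y)$.

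\paragraph{Graph queries}
A \emph{query graph} is a finite simple graph $G$ with $r\ge2$ distinguished, pairwise non-adjacent vertices $R_1,\dots,R_r$, the \emph{terminals}. The terminals are unary relation symbols. The other vertices are called \emph{inner} and are relation symbols of arity $r$. For a tuple $c=(c_1,\dots,c_r)$ put $R_i[c]=R_i(c_i)$, and $S[c]=S(c_1,\dots,c_r)$ for inner $S$. Each edge $e=UV$ defines the conjunctive query
\[
 h_e=\exists c\ \ U[c]\wedge V[c].
\]
Each function $\varphi\colon\{0,1\}^{E(G)}\to\{0,1\}$ defines the query $Q_\varphi=\varphi\bigl((h_e)_{e\in E(G)}\bigr)$. For nonconstant monotone $\varphi$ this is a union of conjunctive queries. The \emph{$\cH$-queries} are obtained for $r=2$ from the paths $R_1,S_1,\dots,S_k,R_2$ with $k\ge1$.

We regard all possible facts over the domain $[n]$ as Boolean variables, so that $h_e$ and $Q_\varphi$ become events. The lineage on a given database is obtained by setting the absent facts to $0$. A query \emph{compiles} to a circuit class if a circuit of that class for its event can be computed in time polynomial in $n$. The query is fixed throughout.

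\paragraph{Safety}
For $A\subseteq E(G)$ let $\nu_A(\alpha)=\prod_{e\in A}(1-\alpha_e)$. Every $\varphi$ has a unique expansion
\[
 \varphi=\sum_{A\subseteq E(G)}\hat\varphi(A)\,\nu_A,\qquad \hat\varphi(A)\in\ZZ .
\]
Call $A$ \emph{harmless} if it contains no path between two distinct terminals. Call $\varphi$ and $Q_\varphi$ \emph{safe} if $\hat\varphi(A)\ne0$ only for harmless $A$. For monotone $\varphi$ the expansion is the inclusion--exclusion formula after cancellation, and this is the safety condition of~\cite{DS}. On a path, only the full edge set fails to be harmless. There safety means
\begin{equation}\label{eq:euler}
 \sum_{\alpha}(-1)^{|\alpha|}\varphi(\alpha)=0,
\end{equation}
as in~\cite[Corollary~3.9]{Monet}. Here $|\alpha|$ is the number of ones in $\alpha$.

\begin{proposition}\label{prop:hard}
If $\varphi$ is not safe, then computing the probability of $Q_\varphi$ on databases with independent facts is \#P-hard under Turing reductions.
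\end{proposition}

\begin{proof}
We use the theorem of~\cite{DS} that $\bigvee_e h_e$ is \#P-hard on each of the paths above. Given a database and $Y\subseteq E(G)$, add for each $UV\in Y$ the facts $U[c],V[c]$ with probability $1$, each time on fresh domain elements. The probability of $Q_\varphi$ becomes
\[
 \sum_{A\subseteq E(G)\setminus Y}\hat\varphi(A)\Pr[Q_{\nu_A}],
\]
where $\Pr$ refers to the original database. M\"obius inversion over $Y$ recovers every summand. Choose $A$ that is not harmless and has $\hat\varphi(A)\ne0$, and take a shortest path in $A$ between distinct terminals. It has no chord in $A$ and no terminal in its interior. Leave the relations off this path empty, and keep the coordinates belonging to the other terminals constant. On such databases $Q_{\nu_A}$ is the negation of the hard query for the path.
\end{proof}

\paragraph{Peelable graphs}
A query graph is \emph{peelable} if repeatedly deleting inner vertices of current degree at most two can produce a graph with harmless edge set. We then also call its queries peelable. Examples are paths, unions of internally disjoint paths between terminals, and all graphs obtained from a query graph by subdividing every edge.

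\section{Tame Patterns}\label{sec:tame}

A \emph{cell} is a tuple $c\in[n]^r$, and we order the cells lexicographically. A \emph{slot} is a pair $(e,c)$ of an edge $e=UV$ and a cell. It is \emph{true} if $U[c]$ and $V[c]$ are both true. So $h_e$ says that some $e$-slot is true.

\begin{definition}
A \emph{pattern} is an event of the form ``all slots in $M$ are true and all slots in $W$ are false''. The slots in $M$ are \emph{required} and those in $W$ are \emph{forbidden}. The pattern is \emph{tame} if $\{e:(e,c)\in W\}$ is harmless for every cell $c$.
\end{definition}

The harmless set may change from one cell to the next. This is the freedom that we will use.

\begin{lemma}\label{lem:tame}
For a tame pattern, an OBDD of size $O(n^r)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Fix a cell $c$. Each connected component of $\{e:(e,c)\in W\}$ contains at most one terminal. Assign the inner variable $S[c]$ to the terminal in the component of $S$, or to $R_1$ if there is none. Now, for each $i$ and each $x\in[n]$ in turn, read $R_i(x)$. Then go through the cells with $c_i=x$ and read in each of them the variables assigned to $R_i$.

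Every variable is read once. Every forbidden slot can be checked if we remember the current terminal variable and the variables just read in the current cell, which is a constant number of bits. We reject when a forbidden slot is true or when a variable of a required slot is false.
\end{proof}

A \emph{description} of an event, given for every $n$, is a partition of it into patterns that can be listed in time polynomial in $n$. It is \emph{tame} if all its patterns are. By Lemma~\ref{lem:tame}, an event with a tame description compiles to d-DNNF. Descriptions of two events give a description of their intersection, by intersecting their patterns in pairs.

The events $h_e=0$ and $h_e=1$ have descriptions using only $e$-slots. The first is a single pattern, and the second is partitioned according to the first true $e$-slot.

\section{The Alternation Cycle}\label{sec:cycle}

Fix two distinct edges $a,b$ and an integer $J\ge2$. Order the $a$-slots and $b$-slots by their cells, with $(a,c)$ immediately before $(b,c)$. The true slots spell a word $w\in\{a,b\}^*$. A \emph{block} of $w$ is a maximal run of equal letters. If $w$ has $\ell$ blocks, define $\zeta\in\ZZ_{2J}$ by
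\[
 \zeta=\begin{cases}
 0&\text{if }\ell=0,\\
 \ell&\text{if }0<\ell<J\text{ and $w$ ends in }a,\\
 -\ell&\text{if }0<\ell<J\text{ and $w$ ends in }b,\\
 J&\text{if }\ell\ge J.
 \end{cases}
\]
Then $(h_a,h_b)=\sigma(\zeta)$, where $\sigma(0)=(0,0)$, $\sigma(1)=(1,0)$, $\sigma(-1)=(0,1)$, and $\sigma(z)=(1,1)$ for all other $z$. We view $\ZZ_{2J}$ as a cycle with edges $\{z,z+1\}$. Figure~\ref{fig:cycle} shows the case $J=3$.

\begin{figure}[htbp]
\centering
\begin{tabular}{cll}
\toprule
$z$ & words with $\zeta=z$ & words with $\zeta\in\{z,z+1\}$\\
\midrule
$0$ & the empty word & contain no $b$\\
$1$ & $a^+$ & contain $a$ but not $ab$\\
$2$ & $b^+a^+$ & contain $ba$\\
$3$ & at least three blocks & contain $ab$\\
$4$ & $a^+b^+$ & contain $b$ but not $ba$\\
$5$ & $b^+$ & contain no $a$\\
\bottomrule
\end{tabular}
\caption{The alternation cycle for $J=3$. Containment means containment as a subsequence.}
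\label{fig:cycle}
\end{figure}

\begin{lemma}\label{lem:cycle}
For every $z\in\ZZ_{2J}$, the events $\zeta=z$ and $\zeta\in\{z,z+1\}$ have descriptions using only $a$-slots and $b$-slots. In the description of the second event, each pattern forbids at most one slot per cell.
\end{lemma}

\begin{proof}
Partition the event $\zeta=z$ according to the slots at which the first $\min(\ell,J)$ blocks begin. Each part is a pattern. It requires these slots, forbids all slots before the first of them, and forbids between two consecutive ones the letter of the later one. If $\ell<J$, it also forbids after the last of them the letter that would begin a new block. For $\ell=0$ all slots are forbidden. There are $O(n^{rJ})$ patterns.

For the second event, note that a word with $\ell$ blocks contains an alternating word of length $j\ge1$ if and only if $\ell>j$, or $\ell=j$ and the two words end in the same letter. Let $0\le j\le J-2$ and let $u_1\cdots u_{j+1}$ be alternating. The event
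\begin{equation}\label{eq:contains}
 w\text{ contains }u_1\cdots u_j\text{ but not }u_1\cdots u_{j+1}
\end{equation}
therefore equals $\zeta\in\{j,j+1\}$ if $u_{j+1}=b$, and $\zeta\in\{-j,-j-1\}$ if $u_{j+1}=a$. The two remaining edges, which meet in $J$, are the events that $w$ contains a given alternating word of length $J-1$.

Partition \eqref{eq:contains} according to the leftmost occurrence $p_1<\dots<p_j$ of $u_1\cdots u_j$. Put $p_0=-\infty$ and $p_{j+1}=\infty$. The corresponding pattern requires $p_1,\dots,p_j$ and forbids, for $1\le i\le j+1$, the $u_i$-slots strictly between $p_{i-1}$ and $p_i$. For the two remaining edges do the same with $j=J-1$, but forbid nothing after $p_j$.

The two slots of a cell are consecutive. If neither is one of the $p_i$, they lie in the same gap, where only one letter is forbidden. So at most one of them is forbidden.
\end{proof}

\section{From Toggle Sequences to Matchings}\label{sec:matching}

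We first treat the $\cH$-queries. Let $\Gamma$ be a bipartite graph whose two classes are called even and odd. For a vertex set $X$, let $\chi(X)$ be the number of its even vertices minus the number of its odd vertices. To \emph{toggle} an edge is to add both endpoints to $X$ if neither is present, or to remove both if both are present. For the Boolean cube, the next lemma is due to Monet~\cite{Monet}.

\begin{lemma}\label{lem:toggle}
If $\Gamma$ is finite and connected and $\chi(X)=\chi(Y)$, then a sequence of toggles transforms $X$ into $Y$.
\end{lemma}

\begin{proof}
Let $X^*$ be the symmetric difference of $X$ and the odd class. Then $|X^*|=|Y^*|$. An edge can be toggled exactly when $X^*$ contains just one of its endpoints, and the toggle applies to $X^*$ the transposition of these endpoints. Since $\Gamma$ is connected, the transpositions along its edges generate all permutations of its vertices. So some sequence of them takes $X^*$ to $Y^*$. Omit those that leave the current set unchanged.
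\end{proof}

Executing a toggle sequence inside a circuit costs negations whenever an edge is removed. We avoid this by writing successive states into successive positions of the alternation cycle.

\begin{theorem}\label{thm:ddnnf}
Every safe monotone $\cH$-query compiles to d-DNNF. In fact, its lineage is a disjoint union of polynomially many OBDDs of constant width.
\end{theorem}

\begin{proof}
Let the path have $k+1$ edges, and let $a,b$ be the first two. Write $y\in\{0,1\}^{k-1}$ for the values of the other $h_e$. Put $U_{\alpha\beta}=\{y:\varphi(\alpha,\beta,y)=1\}$ and $U=U_{11}$. By monotonicity, $U_{10}$ and $U_{01}$ lie between $U_{00}$ and $U$. We may assume $U\ne\emptyset$. For any $J\ge2$, the query holds if and only if $(\zeta,y)$ belongs to
\[
 F=\{(z,y):y\in U_{\sigma(z)}\}\subseteq\ZZ_{2J}\times\{0,1\}^{k-1}.
\]
We regard the set on the right as the Cartesian product of a cycle and a cube, and call $\{z\}\times\{0,1\}^{k-1}$ its \emph{layer} $z$.

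\emph{Step 1: every edge of the product has a tame description.} An edge in the cycle direction is the event that $\zeta\in\{z,z+1\}$ and that $y$ has a given value. By Lemma~\ref{lem:cycle}, each of its patterns leaves in every cell the $a$-slot or the $b$-slot unforbidden. An edge in the cube direction $e$ fixes $\zeta$ and all coordinates of $y$ except $h_e$, so its patterns use no $e$-slot. Every proper subset of the edges of the path is harmless, so both descriptions are tame. It now suffices to find a perfect matching of $F$ for some $J$ depending only on $\varphi$.

\emph{Step 2: a toggle sequence.} The subgraph of the cube induced by $U$ is connected, because $U$ is upward closed. By \eqref{eq:euler},
\[
 \chi(U_{10}\setminus U_{00})=\chi(U\setminus U_{01}).
\]
Lemma~\ref{lem:toggle} gives subsets $X_0,\dots,X_L$ of $U$, consecutive ones differing by a toggle, with $X_0=U_{10}\setminus U_{00}$ and $X_L=U\setminus U_{01}$. Put $J=L+2$. Then $F$ consists of $U_{00}$ in layer $0$, of $U_{10}$ in layer $1$, of $U$ in the layers $2,\dots,2L+2$, and of $U_{01}$ in layer $2L+3$.

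\emph{Step 3: the matching.} Match $(z,y)$ with $(z+1,y)$ in the following cases.
\[
\begin{array}{lll}
 z=0, & y\in U_{00};\\
 z=2j+1, & y\in X_j & (0\le j\le L);\\
 z=2j+2, & y\in U\setminus(X_j\cup X_{j+1}) & (0\le j<L);\\
 z=2L+2, & y\in U_{01}.
\end{array}
\]
These edges are disjoint and lie in $F$. They cover $F$ in the layers $0$, $1$, $2L+2$ and $2L+3$. For $0\le j<L$, they miss exactly $X_{j+1}\setminus X_j$ in layer $2j+2$ and $X_j\setminus X_{j+1}$ in layer $2j+3$. One of these two sets is empty, and the other is the toggled edge of the cube. Adding these $L$ edges completes the matching.
\end{proof}

\section{The Main Argument}\label{sec:main}

We rebuild a peelable graph one vertex at a time. A new vertex of degree two brings two edges and hence an alternation cycle. Safety gives a linear relation between the four restrictions of $\varphi$ at these edges. We will turn this relation into a dot-expression by storing its terms at different positions of the cycle. The use of spare room to convert an integer relation into a decomposition is in the spirit of absorption in design theory~\cite{Keevash}.

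\subsection{Absorbing a linear relation}

Let $\cB$ be a family of subsets of a finite set $\Omega$. A map $\psi$ from $\da(\cB)$ to an abelian group is \emph{additive} if $\psi(X\dotcup Y)=\psi(X)+\psi(Y)$ for all disjoint $X,Y\in\da(\cB)$. Such a map also respects subset complements, so it is determined by its values on $\cB$.

\begin{definition}
The family $\cB$ is \emph{faithful} if every additive map from $\da(\cB)$ to an abelian group has the form $\psi(X)=\sum_{\omega\in X}m(\omega)$, for suitable weights $m(\omega)$ in that group.
\end{definition}

Fix a faithful family $\cB$ and a subfamily $\cN\subseteq\da(\cB)$. For $J\ge2$, define a family of subsets of $\ZZ_{2J}\times\Omega$ by
\begin{equation}\label{eq:BJ}
 \cB^J=\bigl\{\{z,z+1\}\times B: z\in\ZZ_{2J},\ B\in\cB\bigr\}\ \cup\ \bigl\{\{0\}\times N:N\in\cN\bigr\}.
\end{equation}
We have
\begin{equation}\label{eq:pairs}
 \{u,v\}\times Y\in\da(\cB^J)\qquad\text{for $u$ even, $v$ odd and }Y\in\da(\cB).
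\end{equation}
For adjacent $u,v$, this follows by copying a dot-expression for $Y$. In general, an arc of the cycle from $u$ to $v$ has an even number of vertices. Both the arc and its interior are thus disjoint unions of edges, and we subtract the second from the first.

\begin{lemma}\label{lem:absorb}
Let $X_1,\dots,X_p\in\da(\cB)$ and $\varepsilon_1,\dots,\varepsilon_p\in\{\pm1\}$. Suppose that $\sum_j\varepsilon_j\mathbf 1_{X_j}$ is an integer combination of the functions $\mathbf 1_N$ with $N\in\cN$. Then, for all sufficiently large $J$ and all distinct $z_1,\dots,z_p\in\ZZ_{2J}$ with $(-1)^{z_j}=\varepsilon_j$,
\[
 \bigcup_{j=1}^p\{z_j\}\times X_j\in\da(\cB^J).
\]
\end{lemma}

\begin{proof}
Call a finite multiset of signed members of $\da(\cB)$ \emph{realizable} if the conclusion holds for it.

\emph{Step 1: closure properties.} The multiset union of two realizable multisets is realizable, since sets at distinct positions are disjoint. If $\Lambda'$ and the multiset union of $\Lambda$ and $\Lambda'$ are realizable, then so is $\Lambda$. Indeed, for large $J$ any placement of $\Lambda$ leaves room for $\Lambda'$, and we take a subset complement.

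\emph{Step 2: basic multisets.} For either sign $\varepsilon$, the following are realizable:
\begin{enumerate}[label=(\roman*)]
\item $\{(+,Y),(-,Y)\}$, for $Y\in\da(\cB)$;
\item $\{(\varepsilon,X),(\varepsilon,Y),(-\varepsilon,X\dotcup Y)\}$, for disjoint $X,Y\in\da(\cB)$;
\item $\{(\varepsilon,N)\}$, for $N\in\cN$.
\end{enumerate}
Type (i) is \eqref{eq:pairs}. Type (ii) at positions $z_1,z_2,z_3$ is $(\{z_1,z_3\}\times X)\dotcup(\{z_2,z_3\}\times Y)$. For type (iii), subtract $\{0\}\times N$ from $\{0,z\}\times N$ if $z$ is odd. If $z$ is even, subtract $\{1\}\times N$ from $\{1,z\}\times N$.

\emph{Step 3: the relation.} Let $\Phi$ be the free abelian group on symbols $[X]$ with $X\in\da(\cB)$. Let $\Phi_0$ be the subgroup generated by the elements $[X]+[Y]-[X\dotcup Y]$. The map $X\mapsto[X]+\Phi_0$ is additive. By faithfulness it is given by weights, so it respects every integer linear relation between indicator functions. Hence
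\[
 \sum_j\varepsilon_j[X_j]\in\Phi_0+\sum_{N\in\cN}\ZZ\,[N].
\]
So the given multiset $\Lambda$ has the same sum in $\Phi$ as some union $\Lambda^*$ of multisets of types (ii) and (iii). Two multisets with the same sum become equal after suitable multisets of type (i) are added to each. By Steps 1 and 2, the enlarged $\Lambda^*$ is realizable. Removing the pairs that were added to $\Lambda$ shows that $\Lambda$ is realizable.
\end{proof}

To repeat the construction we must preserve faithfulness. Call $\cN$ \emph{triangular} if its members can be ordered so that each contains a point lying in no earlier one.

\begin{lemma}\label{lem:faithful}
If $\cN$ is triangular, then $\cB^J$ is faithful.
\end{lemma}

\begin{proof}
Let $\psi$ be additive on $\da(\cB^J)$. For $u$ even and $v$ odd, \eqref{eq:pairs} lets us define an additive map $\psi_{uv}(Y)=\psi(\{u,v\}\times Y)$ on $\da(\cB)$. We have
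\[
 \psi_{uv}+\psi_{01}=\psi_{u1}+\psi_{0v}.
\]
This is trivial if $u=0$ or $v=1$. Otherwise both sides send $Y$ to $\psi(\{0,1,u,v\}\times Y)$. Put $\theta_v=\psi_{0v}$ for odd $v$ and $\theta_u=\psi_{u1}-\psi_{01}$ for even $u$. Then $\psi_{uv}=\theta_u+\theta_v$ and $\theta_0=0$. Since $\cB$ is faithful, each $\theta_z$ is given by weights $m_z$, and we take $m_0=0$.

Next choose weights $\rho$ on $\Omega$ with $\sum_{\omega\in N}\rho(\omega)=\psi(\{0\}\times N)$ for all $N\in\cN$. To do so, go through $\cN$ in its triangular order and adjust the weight of the new point of each set. The weights
\[
 m(z,\omega)=m_z(\omega)+(-1)^z\rho(\omega)
\]
reproduce $\psi$ on both kinds of sets in \eqref{eq:BJ}, and hence on $\da(\cB^J)$.
\end{proof}

\subsection{Compiling peelable queries}

\begin{theorem}\label{thm:main}
Let $G$ be peelable and let $\varphi\colon\{0,1\}^{E(G)}\to\{0,1\}$ be arbitrary. If $\varphi$ is safe, then $Q_\varphi$ compiles to d-D, with a number of negations that depends only on the query. Otherwise computing the probability of $Q_\varphi$ is \#P-hard.
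\end{theorem}

\begin{proof}
The last assertion is Proposition~\ref{prop:hard}. For the first, reverse the peeling. This gives $G_0\subset G_1\subset\dots\subset G_d=G$, where $E(G_0)$ is harmless and $G_i$ arises from $G_{i-1}$ by adding one inner vertex with a set $E_i$ of at most two incident edges.

For each $i$ we construct a finite set $\Omega_i$, a surjection $\tau_i\colon\Omega_i\to\{0,1\}^{E(G_i)}$ and a faithful family $\cB_i$ on $\Omega_i$, all independent of $n$. For each $n$ we also construct a map $\pi_i$ from assignments of the facts to $\Omega_i$. They will satisfy:
\begin{enumerate}[label=(\alph*)]
\item $\tau_i\circ\pi_i=(h_e)_{e\in E(G_i)}$;
\item for $B\in\cB_i$, the event $\pi_i^{-1}(B)$ has a tame description using only edges of $G_i$;
\item $\varphi\circ\tau_i\in\da(\cB_i)$ for every safe function $\varphi$ on $G_i$.
\end{enumerate}
For (b) we use the following fact. If $A\subseteq E(G_{i-1})$ is harmless and $e\in E_i$, then $A\cup\{e\}$ is harmless, because the new inner vertex has degree one in it.

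\emph{Step 1: the start.} Let $\Omega_0=\{0,1\}^{E(G_0)}$, let $\tau_0$ be the identity, define $\pi_0$ by (a), and let $\cB_0$ consist of the singletons. Faithfulness and (c) are clear, and (b) holds because $E(G_0)$ is harmless.

\emph{Step 2: a vertex of degree at most one.} Let $\Omega_i=\{0,1\}^{E_i}\times\Omega_{i-1}$. Extend $\tau_{i-1}$ by the identity on the first factor, and $\pi_{i-1}$ by $(h_e)_{e\in E_i}$. Let $\cB_i$ consist of the sets $\{\alpha\}\times B$ with $B\in\cB_{i-1}$. Faithfulness follows by treating each $\alpha$ separately, and (b) follows from the fact above. Fixing the coordinates in $E_i$ turns a safe function on $G_i$ into a safe function on $G_{i-1}$. So (c) follows by taking a disjoint union over $\alpha$.

\emph{Step 3: a vertex of degree two.} Let $E_i=\{a,b\}$. For $A\subseteq E(G_{i-1})$ put $N_A=\nu_A\circ\tau_{i-1}$, and let
\[
 \cN=\{N_A: A\cup\{a,b\}\text{ is harmless}\}.
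\]
By (c), $\cN\subseteq\da(\cB_{i-1})$. A point whose image under $\tau_{i-1}$ has zero set exactly $A$ lies in $N_{A'}$ if and only if $A'\subseteq A$. So ordering by decreasing $|A|$ shows that $\cN$ is triangular. For a value of $J$ to be fixed in Step 4, put
\begin{align*}
 \Omega_i&=\ZZ_{2J}\times\Omega_{i-1}, & \cB_i&=\cB_{i-1}^J,\\
 \tau_i(z,\omega)&=(\sigma(z),\tau_{i-1}(\omega)), & \pi_i&=(\zeta,\pi_{i-1}),
\end{align*}
where $\zeta$ is defined from $a,b$ as in Section~\ref{sec:cycle}. The map $\tau_i$ is surjective, (a) holds, and $\cB_i$ is faithful by Lemma~\ref{lem:faithful}.

We check (b). The preimage of $\{0\}\times N_A$ is the pattern that forbids all slots of the harmless set $A\cup\{a,b\}$. The preimage of $\{z,z+1\}\times B$ is the intersection of $\zeta\in\{z,z+1\}$ with $\pi_{i-1}^{-1}(B)$. By Lemma~\ref{lem:cycle}, each of its patterns forbids in every cell a harmless subset of $E(G_{i-1})$ and at most one of $a,b$. It is tame by the fact above.

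\emph{Step 4: property (c) for a vertex of degree two.} Let $\varphi$ be safe on $G_i$. Let $\varphi_{\alpha\beta}$ be its restriction to $(h_a,h_b)=(\alpha,\beta)$, and put $F_{\alpha\beta}=\varphi_{\alpha\beta}\circ\tau_{i-1}$. The restrictions are safe, so $F_{\alpha\beta}\in\da(\cB_{i-1})$. The expansion of $\varphi$ gives
\[
 \mathbf 1_{F_{00}}-\mathbf 1_{F_{10}}-\mathbf 1_{F_{01}}+\mathbf 1_{F_{11}}
 =\sum_{A\subseteq E(G_{i-1})}\hat\varphi(A\cup\{a,b\})\,\mathbf 1_{N_A}.
\]
By safety, only members of $\cN$ occur on the right. Lemma~\ref{lem:absorb} shows that, for large $J$,
\[
 (\{0\}\times F_{00})\cup(\{1\}\times F_{10})\cup(\{-1\}\times F_{01})\cup(\{2\}\times F_{11})\in\da(\cB_i).
\]
The rest of $\varphi\circ\tau_i$ is $\{3,\dots,2J-2\}\times F_{11}$, which is a disjoint union of sets of the form \eqref{eq:pairs}. There are only finitely many $\varphi$, so one value of $J$ works for all of them.

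\emph{Step 5: the circuit.} By (c), the set $\varphi\circ\tau_d$ has a dot-expression over $\cB_d$ that does not depend on $n$. Preimages under $\pi_d$ preserve disjoint unions and subset complements. By (a) we obtain a dot-expression for $Q_\varphi$, and by (b) its leaves compile to d-DNNF. Each subset complement adds two negations.
\end{proof}

\subsection{Connection to the NCI conjecture}

For a finite lattice $P$, let $\mu(\top)=1$ and $\mu(v)=-\sum_{u>v}\mu(u)$ for $v\ne\top$. The lattice is a counterexample to the NCI conjecture if $P\setminus\{\top\}$ is not in the dot-algebra of the sets $\{u:u\le v\}$ with $v\ne\top$ and $\mu(v)\ne0$.

\begin{corollary}\label{cor:nci}
There are a finite lattice $P$ and queries $I_v$ $(v\in P)$, with $I_u\wedge I_v=I_{u\wedge v}$, such that $Q=\neg\bigvee_{v\ne\top}I_v$ is a union of conjunctive queries and the following hold.
\begin{enumerate}[label=(\roman*)]
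\item Every $I_v$ with $\mu(v)=0$ is \#P-hard.
\item No dot-expression in the $I_v$ with $v\ne\top$ and $\mu(v)\ne0$ defines $\neg Q$.
\item Both $Q$ and $\neg Q$ compile to d-D.
\end{enumerate}
\end{corollary}

\begin{proof}
Start from a counterexample $P_{p,\mathfrak m}$ given by~\cite[Theorem~1.1]{W2}. Apart from $\top$ and $\bot$, it has $p^2$ elements with $\mu=-1$, $p^3-p$ elements with $\mu=1$, and atoms with $\mu=0$~\cite[Section~5]{W1}. Hence $\mu(\bot)=-(p-1)^2(p+1)$. Add $(p-1)^2(p+1)$ new elements, each comparable only to $\top$ and $\bot$, and call the resulting lattice $P$. Now $\mu(\bot)=0$, so $Z=\{v:\mu(v)=0\}$ is downward closed. The lattice $P$ is still a counterexample. Indeed, deleting the new points from a dot-expression turns their down-sets into $\{\bot\}$, which is an allowed leaf in $P_{p,\mathfrak m}$.

Take two terminals. For each $z\in Z$, join them by a new path whose edges are labelled bijectively with the elements $u\not\le z$. There are at least two such elements, since $z$ is neither $\top$ nor covered by $\top$. For each $u\in P$, also add an isolated edge labelled $u$. This graph is peelable.

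Let $A_v$ be the set of edges whose label is not $\le v$, and put $I_v=Q_{\nu_{A_v}}$. So $I_v$ says that the join of the labels of the edges with $h_e=1$ is at most $v$, and $Q$ says that this join is $\top$. Hence $Q$ is monotone and $Q=\sum_v\mu(v)I_v$. The set $A_v$ contains the path of $z$ if and only if $v\le z$, so it is harmless if and only if $v\notin Z$. Theorem~\ref{thm:main} gives (i) and (iii).

A database containing only a match of the isolated edge labelled $u$ satisfies $I_v$ if and only if $u\le v$. On these databases, an expression as in (ii) would become a dot-expression for $P\setminus\{\top\}$, which does not exist.
\end{proof}

\section{How many negations are needed?}\label{sec:hierarchy}

Theorem~\ref{thm:ddnnf} removes all negations from the circuits for one family of queries. For arbitrary functions, not even one negation can be saved.

\begin{theorem}\label{thm:hierarchy}
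For every $t\ge0$ there is an explicit infinite family of functions on $N$ variables that have d-Ds of size $O(N)$ with $t+1$ negations, but for which every d-D with at most $t$ negations has size $2^{\Omega(N)}$. The constants depend on $t$.
\end{theorem}

An event on the variables $X$ is a \emph{rectangle for $Y\subseteq X$} if it is the conjunction of an event on $Y$ and an event on $X\setminus Y$. The lower bound combines a signed version of the rectangle decomposition of~\cite{BCMS} with a discrepancy estimate, a tool used for d-DNNFs in~\cite{CM}. The decomposition is proved in Appendix~\ref{app:decomp}.

\begin{lemma}\label{lem:decomp}
Let $H_0,\dots,H_m$ be disjoint sets of $v\ge2$ variables each, among $N$ variables in total. A function with a d-D of size $s$ and at most $t$ negations is a sum, with signs $\pm1$, of
\begin{enumerate}[label=(\roman*)]
\item at most $3^t$ events, each of which ignores more than $2v/3$ variables of some $H_j$;
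\item at most $2^t$ events, each of which is a disjoint union of at most $(O(sN))^{m+1}$ pieces. For every $j$, each piece is a rectangle for some set $Y_j$ with $v/3\le|Y_j\cap H_j|\le2v/3$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Put $m=t+1$ and $k=16(t+2)^2$. Expectations refer to uniformly random assignments.

\emph{Step 1: quadratic forms.} For infinitely many $v$ there is an explicit $6$-regular bipartite graph on $v$ vertices with second largest eigenvalue at most $2\sqrt5$~\cite{LPS}. If $v/3\le|U|\le2v/3$, the number of edges leaving the vertex set $U$ is at least
\[
 (6-2\sqrt5)\,|U|\,(v-|U|)/v\ \ge\ v/3.
\]
Call its vertices \emph{hubs}. Replace each edge by a path with $k$ edges, coloured $1,\dots,k$ from the left class to the right class. Take a variable $x_u$ for each vertex of the new graph, and further variables $\xi_1,\dots,\xi_k$. Define
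\[
 q_i=\xi_i+\sum_{uu'\text{ of colour }i}x_ux_{u'}\in\FF_2,
 \qquad
 w=\sum_{i=1}^k(-1)^{\sum_{l\ne i}q_l}.
\]
The vector $q=(q_1,\dots,q_k)$ is uniform on $\{0,1\}^k$, so $\EE[w]=0$. Deleting the edges of colour $i$ leaves components with at most $6k$ vertices. Reading them one after another gives an OBDD of size $O(v)$ for any Boolean function of $(q_l)_{l\ne i}$.

\emph{Step 2: two matchings.} Partition $\{0,1\}^k$ into $\binom{k}{k/2}$ symmetric chains~\cite{BTK}. Each has an odd number of elements, because $k$ is even. The chain edges whose lower endpoint has even weight form a matching that misses one element per chain. So do those whose lower endpoint has odd weight. Let $D^+$ and $D^-$ be the events that $q$ is covered by the first and by the second matching. By Step~1, both have d-DNNFs of size $O(v)$. Both have probability
\[
 \delta=1-2^{-k}\binom{k}{k/2}\ge1-k^{-1/2}.
\]
On a cube edge in direction $i$, all terms of $w$ except the $i$-th average to zero, and the $i$-th is the sign given by the parity of the lower endpoint. Hence $\EE[D^\pm w]=\pm\delta$.

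\emph{Step 3: the function.} Take $m+1$ copies on disjoint variables, indexed by $j=0,\dots,m$, with hub sets $H_j$. Put
\[
 F_0=D_0^+,\qquad F_j=(F_{j-1}\wedge D_j^+)\vee(\neg F_{j-1}\wedge D_j^-),\qquad W_j=w_0\cdots w_j.
\]
Then $F_m$ has $N=\Theta(v)$ variables and a d-D of size $O(N)$ with $m$ negations. From $F_j=D_j^-+F_{j-1}(D_j^+-D_j^-)$ and $\EE[W_{j-1}]=0$ we get $\EE[F_jW_j]=2\delta\,\EE[F_{j-1}W_{j-1}]$. Therefore
\begin{equation}\label{eq:large}
 \EE[F_mW_m]=2^{t+1}\delta^{t+2}\ge2^{t+1}\Bigl(1-\frac{t+2}{\sqrt k}\Bigr)=\frac32\cdot2^t.
\end{equation}

Suppose that $F_m$ has a d-D of size $s$ with at most $t$ negations, and apply Lemma~\ref{lem:decomp}. Expand $W_m$ into $k^{m+1}$ terms $\eta_{\mathbf i}$, where $\mathbf i=(i_0,\dots,i_m)$ records the colour omitted in each copy.

\emph{Step 4: events of type (i).} Such an event $A$ ignores more than $v/6$ hubs in each class of some copy $j$. If $i_j\ne1$, consider the ignored left hubs, and otherwise the ignored right hubs. Each of them occurs in the exponent of $\eta_{\mathbf i}$ multiplied by the sum of its six neighbours. Averaging over these hubs gives zero unless all those sums vanish. The sums involve disjoint sets of variables, so $|\EE[A\eta_{\mathbf i}]|\le2^{-v/6}$.

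\emph{Step 5: events of type (ii).} Let $R$ be a piece, with sets $Y_0,\dots,Y_m$. In copy $j$, at least $v/3$ paths have exactly one end in $Y_j$. So some colour $c_j$ has at least $v/(3k)$ edges leaving $Y_j$.

Suppose $i_j\ne c_j$. Let $M$ be the matrix of the monomials in the exponent of $\eta_{\mathbf i}$ that have one variable in $Y_j$ and one outside. It has at least $v/(3k)$ ones, and at most six in any row or column. A column basis meets every nonzero row, so $M$ has at most $36\operatorname{rank}M$ ones. Thus $\operatorname{rank}M\ge v/(108k)$. For functions $f,g$ bounded by $1$ in absolute value, Cauchy--Schwarz gives
\[
 \bigl|\EE_{x,y}\,f(x)g(y)(-1)^{x^{\mathsf T}My}\bigr|^2\le\Pr_{y,y'}[M(y+y')=0]=2^{-\operatorname{rank}M}.
\]
Hence $|\EE[R\eta_{\mathbf i}]|\le2^{-v/(216k)}$ for all $\mathbf i$ other than $(c_0,\dots,c_m)$. For that one term we use the bound $\Pr[R]$.

\emph{Step 6: conclusion.} The pieces of one event of type (ii) are disjoint, so their probabilities sum to at most $1$. Altogether,
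\[
 \EE[F_mW_m]\le2^t+k^{m+1}\Bigl(3^t\,2^{-v/6}+2^t\,(O(sN))^{m+1}\,2^{-v/(216k)}\Bigr).
\]
Comparison with \eqref{eq:large} gives $s=2^{\Omega(v)}=2^{\Omega(N)}$.
\end{proof}

\section{Open Problems}

Corollary~\ref{cor:nci} shows that a counterexample lattice with hard cancelling terms does not by itself force large circuits. The following questions remain.
\begin{enumerate}
\item \textbf{All safe queries:} Does every safe union of conjunctive queries compile to d-D? Our argument stops at inner vertices of degree three, for which we have no analogue of the alternation cycle.
\item \textbf{The exponent:} The degree of the polynomials in Theorems~\ref{thm:ddnnf} and~\ref{thm:main} depends on the query. Can it be bounded in terms of the arity alone?
\item \textbf{Nested negations:} Does Theorem~\ref{thm:hierarchy} have an analogue in which one counts the negations along a path of the circuit, rather than in total?
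\end{enumerate}

\appendix
\section{Proof of Lemma~\ref{lem:decomp}}\label{app:decomp}

Replace every unsatisfiable negation gate by the constant $0$. Then conjoin tautologies $x\vee\bar x$ where needed, so that the inputs of each $\vee$-gate have the same variable set and the output gate has all $N$ variables. This adds no negation, and the size is now $O(sN)$. Call a negation gate \emph{heavy} if it has more than $2v/3$ variables of some $H_j$.

\emph{Step 1: certificates.} A \emph{certificate} of a gate $g$ is a tree with root $g$, defined recursively.
\begin{itemize}
\item At an input, or at a negation that is not heavy, the tree ends in a leaf.
\item At an $\wedge$-gate it continues with certificates of both inputs.
\item At an $\vee$-gate it continues with a certificate of one input.
\item At a heavy negation it either \emph{stops} in a leaf, or \emph{passes} and continues with a certificate of the input.
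\end{itemize}
For a certificate $T$, let $B_T$ be the conjunction of the functions at its leaves, where a stop counts as the constant $1$. Let $p(T)$ be the number of passes. Since $\neg h=1-h$ and disjunctions are disjoint, induction gives
\begin{equation}\label{eq:cert}
 g=\sum_T(-1)^{p(T)}B_T.
\end{equation}

Two nodes of $T$, neither below the other, lie on different sides of an $\wedge$-gate and have disjoint variable sets. This implies the following.
\begin{itemize}
\item[$(*)$] A gate with nonempty variable set occurs at most once in $T$. If two such gates occur in $T$, then one is below the other in $T$ if and only if it is so in the circuit.
\end{itemize}
The \emph{signature} of $T$ records for each heavy negation whether it is absent, stopped at or passed. There are at most $3^t$ signatures, and at most $2^t$ of them have no stop.

\emph{Step 2: distinct certificates $T,T'$ of one gate with the same signature have $B_T\cap B_{T'}=\emptyset$.} We use induction on the gate. At a heavy negation, $T$ and $T'$ make the same choice. At an $\wedge$-gate, the variable sets determine how the signature is divided between the inputs. In these cases, and at an $\vee$-gate where the same input is chosen, the induction hypothesis applies.

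Suppose that $T$ and $T'$ choose different inputs of an $\vee$-gate and that $x\in B_T\cap B_{T'}$. By $(*)$, the two certificates have the same topmost heavy negations. The variable sets of these gates are pairwise disjoint, and they avoid the leaves elsewhere in $T$ and $T'$. Each of these gates is satisfiable, so we can change $x$ on their variables to make them all true. Then both inputs of the $\vee$-gate are true, a contradiction.

Grouping \eqref{eq:cert} at the output gate by signatures therefore gives one signed event per signature. If the signature stops at a gate $h$, then this event ignores $\var(h)$ and is of type (i).

\emph{Step 3: pieces.} Fix a signature without stops, and a certificate $T$ with that signature. For each $j$, walk down from the root while the current gate has more than $2v/3$ variables of $H_j$. At an $\wedge$-gate, take the input with more variables of $H_j$, and the left one in case of a tie. No leaf has more than $2v/3$ such variables. Their number drops only at $\wedge$-gates, and by at most half. So the walk ends at a gate $g_j(T)$ with
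\[
 v/3\le|\var(g_j(T))\cap H_j|\le2v/3.
\]
Divide the certificates into classes according to $(g_0(T),\dots,g_m(T))$, and define a piece as the union of the $B_T$ in one class. There are at most $(O(sN))^{m+1}$ pieces, and they are disjoint by Step~2.

\emph{Step 4: pieces are rectangles.} Let $T,T'$ be in the class of $(g_0,\dots,g_m)$. Form $T''$ from $T$ by replacing its subtree at $g_j$ with that of $T'$. By $(*)$, the two subtrees contain the same heavy negations, so $T''$ has the same signature as $T$.

Consider the walk for an index $l$. If $g_l$ is not at or below $g_j$ in the circuit, then the walk in $T$ avoids the replaced subtree, and so it is also the walk in $T''$. Otherwise, by $(*)$, the walks in both $T$ and $T'$ visit $g_j$. The walk in $T''$ then follows $T$ as far as $g_j$ and $T'$ afterwards. In both cases it ends at $g_l$, so $T''$ belongs to the same class.

The leaves of the subtree at $g_j$ use only variables in $\var(g_j)$, and the other leaves use none of them. Thus, for $x\in B_T$ and $x'\in B_{T'}$, the assignment that agrees with $x'$ on $\var(g_j)$ and with $x$ elsewhere lies in $B_{T''}$. Hence the piece is a rectangle for $Y_j=\var(g_j)$, and the event of this signature is of type (ii). \qed

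\begin{thebibliography}{99}
\bibitem{AMS} A.~Amarilli, M.~Monet and D.~Suciu, \emph{The non-cancelling intersections conjecture}, arXiv:2401.16210, 2024.

\bibitem{BLRS} P.~Beame, J.~Li, S.~Roy and D.~Suciu, \emph{Exact model counting of query expressions: limitations of propositional methods}, ACM Trans. Database Syst. \textbf{42} (2017), 1:1--1:46.

\bibitem{BCMS} S.~Bova, F.~Capelli, S.~Mengel and F.~Slivovsky, \emph{Knowledge compilation meets communication complexity}, Proc. IJCAI, 2016.

\bibitem{BS} S.~Bova and S.~Szeider, \emph{Circuit treewidth, sentential decision, and query compilation}, Proc. PODS, 2017.

\bibitem{vBP} T.~van Bremen and Y.~Pote, \emph{DNFs and d-Ds are superpolynomially separated}, arXiv:2612.05167, 2026.

\bibitem{BTK} N.~G. de Bruijn, C.~van Ebbenhorst Tengbergen and D.~Kruyswijk, \emph{On the set of divisors of a number}, Nieuw Arch. Wiskunde (2) \textbf{23} (1951), 191--193.

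\bibitem{CM} A.~de Colnet and S.~Mengel, \emph{Lower bounds for approximate knowledge compilation}, Proc. IJCAI, 2020; arXiv:2011.13721.

\bibitem{DS} N.~Dalvi and D.~Suciu, \emph{The dichotomy of probabilistic inference for unions of conjunctive queries}, J. ACM \textbf{59} (2012), no.~6, article 30.

\bibitem{DM} A.~Darwiche and P.~Marquis, \emph{A knowledge compilation map}, J. Artificial Intelligence Res. \textbf{17} (2002), 229--264.

\bibitem{JS} A.~Jha and D.~Suciu, \emph{Knowledge compilation meets database theory: compiling queries to decision diagrams}, Theory Comput. Syst. \textbf{52} (2013), 403--440.

\bibitem{Keevash} P.~Keevash, \emph{The existence of designs}, arXiv:1401.3665, 2014.

\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak, \emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988), 261--277.

\bibitem{Monet} M.~Monet, \emph{Solving a special case of the intensional vs extensional conjecture in probabilistic databases}, Proc. PODS, 2020; arXiv:1912.11864.

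\bibitem{MO} M.~Monet and D.~Olteanu, \emph{Towards deterministic decomposable circuits for safe queries}, Proc. AMW, 2018; arXiv:1912.11098.

\bibitem{VdB} G.~Van den Broeck, \emph{Deterministic DNNF is not polynomially closed under negation}, preprint, 2026.

\bibitem{VS} H.~Vinall-Smeeth, \emph{Structured d-DNNF is not closed under negation}, Proc. IJCAI, 2024, 3593--3601.

\bibitem{W1} H.~Wilhelm, \emph{The non-cancelling-intersections conjecture fails for left-linear trees}, arXiv:2608.19414, 2026.

\bibitem{W2} H.~Wilhelm, \emph{Refutation of the non-cancelling intersections conjecture}, arXiv:2608.27416, 2026.
\end{thebibliography}

\end{document}
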